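# Polynomial-Time Reachability in Bidirected 2-dimensional VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that reachability in bidirected 2-dimensional vector addition systems with states is P-complete when numbers are written in binary. The best previous upper bound was PSpace. The same holds for the word problem of commutative semigroups with two generators. We also show that both problems are PSpace-complete in every fixed dimension $d\ge4$. Of the four dimensions left unclassified by Huynh in 1985, only dimension 3 remains open.

## 1 Introduction

A vector addition system with states of dimension $d$ ($d$-VASS) is a finite automaton whose transitions add integer vectors to $d$ non-negative counters. It is *bidirected* if every transition can be undone by another one. Reachability in bidirected VASS is the automata-theoretic form of the word problem for finitely presented commutative semigroups, and of membership in polynomial ideals generated by differences of monomials. With the dimension part of the input, these problems are ExpSpace-complete [13].

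This paper concerns fixed dimension, with all numbers written in binary. Huynh [8] showed that the word problem is solvable in polynomial time for one generator. For every fixed number $d\ge6$ of generators he showed it complete for symmetric linear space, and hence PSpace-complete. To our knowledge, the cases $d=2,3,4,5$ have remained open since then.

Dimension 2 has been studied from two directions. Without bidirectedness, reachability in 2-VASS is PSpace-complete [2], and it was recently shown to remain so without control states [3]. With bidirectedness, polynomial-time algorithms were designed for program analysis [12, 10], the faster one running in nearly cubic time. Those algorithms assume that counters change by at most one per step, so they take exponential time on binary input.

**Contribution.** We prove that binary reachability in bidirected 2-VASS is P-complete (Theorem 2), and that dimension 4 already gives PSpace-completeness (Theorem 3). The main technical result is a dichotomy that can be resolved in polynomial time (Theorem 1). Call the counters $x$ and $y$. For every configuration $s$,

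- either we find a counter that can be *pumped* from $s$, after which reachability reduces to integer linear algebra;
- or we find a *strip*, given by one upper bound on $y$ per control state, that describes the reachability set of $s$ exactly. This set is then obtained by keeping $y$ within the bounds and ignoring the constraint $x\ge0$.

The second case has a geometric explanation. If nothing can be pumped, the reachable configurations with a given control state form a descending staircase. On a staircase, a lower bound on $x$ is the same as an upper bound on $y$. The difficulty is that these upper bounds are unknown and depend on each other, and that the staircases can have exponentially many steps. We find all the bounds by one simultaneous binary search. A wrong guess may admit many spurious configurations. However, the *first* violation of $x\ge0$ along a path is preceded by a genuine run, and so it tells us which guess to correct.

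Several ingredients come from earlier work. Separating an essentially one-dimensional case from a case where pumping removes non-negativity constraints is an established scheme for 2-VASS [2, 4]. Our treatment of the pumping case is the standard one for bidirected systems, cf. [5, 6, 10]. To explore a strip we adapt the orbit algorithm of Agol, Hass and Thurston [1]; see [14] for a related result on word equations. We need a version that tracks a second counter and outputs compressed paths, so we prove it in full.

**Further applications.** The dichotomy decides boundedness of bidirected 2-VASS in polynomial time. It also yields a polynomial-time membership test for bivariate ideals generated by differences of monomials, with exponents in binary (Corollary 4).

We do not settle dimension 3, where our results only give P-hardness and membership in PSpace. Dropping one of three counters leaves translations between planar regions, and Appendix B shows that connectivity is PSpace-hard already when those regions are rectangles.

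## 2 Preliminaries

**Bidirected VASS.** A $d$-VASS $V=(Q,T)$ has a finite set $Q$ of states and a finite set $T\subseteq Q\times\mathbb Z^d\times Q$ of transitions. The *effect* of $(p,v,q)$ is $v$ and its *inverse* is $(q,-v,p)$. We call $V$ *bidirected* if $T$ is closed under inverses. A *path* is a sequence of transitions with matching states. Its effect is the sum of their effects, and its inverse $\pi^{-1}$ lists their inverses in reverse order.

A *point* is an element $q(u)$ of $Q\times\mathbb Z^d$. It is a *configuration* if $u\in\mathbb N^d$. For $c=q(u)$ we write $c+e$ for $q(u+e)$. A path applied at a point *visits* a sequence of points, starting with that point. It is a *run* if all of them are configurations.

We write $c\sim c'$ if some run leads from $c$ to $c'$. In a bidirected VASS this is an equivalence, and $[s]$ denotes the class of $s$. The relation is *monotone*: $c\sim c'$ implies $c+e\sim c'+e$ for all $e\in\mathbb N^d$. The *reachability problem* asks whether $s\sim t$, given $V$, $s$ and $t$.

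**Commutative semigroups.** A presentation with $d$ generators is a finite set of relations $u=v$ with $u,v\in\mathbb N^d$. It defines the least equivalence on $\mathbb N^d$ that identifies $u+e$ with $v+e$ for every relation and every $e\in\mathbb N^d$. The *word problem* asks whether two given vectors are equivalent under a given presentation. We use two standard logspace reductions.

- **(R1)** The word problem with $d$ generators reduces to reachability in bidirected $d$-VASS. Take a main state $o$. For each relation $u=v$ add a state $r$, the transitions $(o,-u,r)$ and $(r,v,o)$, and their inverses.
- **(R2)** Reachability in bidirected $d$-VASS reduces to the word problem with $d+2$ generators. Number the states $1,\dots,n$ and encode $q(u)$ as $(q,n-q,u)$. A transition $(p,v,q)$ becomes the relation $(p,n-p,v^-)=(q,n-q,v^+)$, where $v^+$ and $v^-$ are the positive and negative parts of $v$.

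**Pumps.** From now on $V=(Q,T)$ is a bidirected 2-VASS with counters $x$ and $y$. Let $n=|Q|$, and let $M\ge1$ bound the absolute values of all entries of effects of transitions.

A vector $e\in\mathbb N^2$ is a *pump* of $s$ if $s\sim s+e$. By monotonicity, pumps of $s$ are closed under addition. Let $U(s)$ be the set of counters that are unbounded on $[s]$.

**Lemma 1.** *If $c$ and $c+e$ belong to $[s]$, where $e\in\mathbb N^2$, then $e$ is a pump of $s$. A counter belongs to $U(s)$ if and only if some pump of $s$ is positive on it.*

*Proof.* For the first statement, $s\sim c+e\sim s+e$, where the second step follows from $c\sim s$ by monotonicity. A pump can be repeated, so every counter on which it is positive is unbounded. Conversely, take an infinite sequence in $[s]$ along which a given counter strictly increases. By Dickson's lemma it contains configurations $c$ and $c+e$ with $e\in\mathbb N^2$ positive on that counter. ∎

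For $s=p(x_0,y_0)$ put
$$H=y_0+nM,\qquad B=H+nM(x_0+nM)+1.$$

**Lemma 2.** *If $[s]$ contains a configuration with $y\ge B$, then $y\in U(s)$.*

*Proof.* Suppose $y\notin U(s)$, and consider $q(x,y)\in[s]$ with $y>H$. Some path of length less than $n$ leads from $q$ to $p$. If $x\ge x_0+nM$, this path is a run from $q(x,y)$, and it ends in $p(x',y')$ with $x'\ge x_0$ and $y'>y_0$. This contradicts Lemma 1. Hence $x<x_0+nM$.

Again by Lemma 1, no two configurations of $[s]$ differ only in $y$. So at most $L=n(x_0+nM)$ configurations of $[s]$ have $y>H$. But on a run from $s$ that reaches $y\ge B$, the counter $y$ takes a value in each of the intervals $(H+jM,\,H+(j+1)M]$ for $j=0,\dots,L$. This gives $L+1$ such configurations, a contradiction. ∎

**Compressed paths.** A *program* is a list of definitions. Each defines a path as the empty path, a transition, the inverse of an earlier path, or the concatenation of two earlier paths. A power $\pi^m$ costs $O(\log m)$ definitions.

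For every defined path and its inverse, we can compute bottom-up its effect and the least $x$-effect of a prefix. These numbers have polynomially many bits. Given a starting point, we can therefore decide in polynomial time whether the path visits a point with $x<0$. We can also find the first such point, by descending into the left factor of a concatenation if it visits one, and into the right factor otherwise.

## 3 Strip-Pump Dichotomy

**Strips.** A *ceiling* is a function $\theta:Q\to\mathbb N$. Its *strip* is
$$S_\theta=\{\,q(x,y)\mid x\in\mathbb Z,\ 0\le y<\theta(q)\,\}.$$
Note that $x$ may be negative here. A *row* is the set of points with given $q$ and $y$. A *$\theta$-walk* is a path, applied at some point, that visits only points of $S_\theta$. For $s\in S_\theta$, let $[s]_\theta$ be the set of points reachable from $s$ by $\theta$-walks. In general neither of $[s]$ and $[s]_\theta$ includes the other.

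**Theorem 1 (Strip-Pump Dichotomy).** *Given a bidirected 2-VASS and a configuration $s$, one can compute in polynomial time either*

1. *a counter that belongs to $U(s)$, or*
2. *a ceiling $\theta$ such that $[s]=[s]_\theta$ and this set has at most one point in each row.*

In the second case $[s]$ is finite. The proof uses the following lemma, which is proved in Appendix A. A *query* to a set $F\subseteq S_\theta$ specifies a state $q$ and an interval of values of $y$. The answer says whether $F$ has a point with this state and with $y$ in this interval. If so, it provides one such point with the least $x$ and one with the greatest $x$.

**Lemma 3 (Strip Lemma).** *Given $V$, a ceiling $\theta$ and a point $s\in S_\theta$, one can in polynomial time either*

- *(a) compute a program for a $\theta$-walk from $s$ that visits two different points of one row, or*
- *(b) establish that $[s]_\theta$ has at most one point in each row.*

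*In case (b), queries to $[s]_\theta$ can be answered in polynomial time, together with programs for $\theta$-walks from $s$ to the points returned.*

**Proof of Theorem 1.** Let $s=p(x_0,y_0)$, and let $B$ be as in Lemma 2. Call a point $q(x,y)$ *blocked* if $x<0\le y$ and it is obtained by applying one transition to a configuration of $[s]$. Blocked points bound the staircase from above:

**Claim 1.** *If $q(x',y')$ is blocked and $q(x,y)\in[s]$ with $y\ge y'$, then the counter $x$ belongs to $U(s)$.*

Let $q(x',y')$ be obtained from $c\in[s]$ by a transition $t$. Put $e=(x-x',y-y')$. This vector is non-negative, and its first entry is positive. Applying $t^{-1}$ at $q(x,y)$ gives $c+e$, which is a configuration. Thus both $c$ and $c+e$ are in $[s]$, and Lemma 1 proves the claim.

For each state $q$ the algorithm maintains integers $\mathit{lo}(q),\mathit{hi}(q)\in[0,B]$ with two invariants.

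- **(I1)** If $\mathit{lo}(q)>0$, then $[s]$ contains a configuration with state $q$ and $y=\mathit{lo}(q)-1$.
- **(I2)** If $\mathit{hi}(q)<B$, then there is a blocked point with state $q$ and $y=\mathit{hi}(q)$.

Initially $\mathit{lo}(p)=y_0+1$, all other values of $\mathit{lo}$ are $0$, and all values of $\mathit{hi}$ are $B$. If ever $\mathit{lo}(q)>\mathit{hi}(q)$, both invariants apply to $q$. Then Claim 1 gives $x\in U(s)$ and we stop. Otherwise we perform a *round* with the ceiling
$$\theta(q)=\left\lfloor\frac{\mathit{lo}(q)+\mathit{hi}(q)}2\right\rfloor\qquad(q\in Q).$$
The values of $\mathit{lo}$ will never decrease, so $s\in S_\theta$.

**Claim 2.** *In polynomial time one can either obtain one of the outputs of Theorem 1, or find*

- *(i) a blocked point $q(x,y)$ with $y<\theta(q)$, or*
- *(ii) a configuration $q(x,y)\in[s]$ with $\theta(q)\le y<B$.*

*Proof.* Suppose we have a program for a $\theta$-walk from $s$ that visits a point with $x<0$. We compute the first such point. All earlier points are configurations, and so they belong to $[s]$. The point we computed is therefore blocked, and it lies in $S_\theta$. This gives (i).

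Now apply the Strip Lemma. In case (a), if the walk visits a point with $x<0$, we obtain (i) as above. Otherwise the walk is a run. Then two configurations of $[s]$ differ only in $x$, and $x\in U(s)$ by Lemma 1.

In case (b), query each state for the least value of $x$ in $[s]_\theta$. If one of these is negative, the accompanying walk gives (i). Otherwise all points of $[s]_\theta$ are configurations. Every $\theta$-walk from $s$ is then a run, so $[s]_\theta\subseteq[s]$.

It remains to look for a step that leaves the strip. For each transition $(r,(a,b),q)$, query for a point $r(x,y)\in[s]_\theta$ with $y\ge\theta(q)-b$ and with the greatest $x$. Suppose that it exists and $x+a\ge0$. Then $q(x+a,y+b)$ is a configuration of $[s]$ with $y+b\ge\theta(q)$. If $y+b<B$ we have (ii). Otherwise the counter $y$ is in $U(s)$ by Lemma 2.

If this happens for no transition, then every step from a point of $[s]_\theta$ to a configuration stays in $S_\theta$, and hence in $[s]_\theta$. Thus $[s]\subseteq[s]_\theta$, and $\theta$ is the second output of Theorem 1. ∎

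In case (i) we set $\mathit{hi}(q):=y$, and in case (ii) we set $\mathit{lo}(q):=y+1$. Both invariants are preserved. In either case the new interval $[\mathit{lo}(q),\mathit{hi}(q)]$ is included in the old one and lies strictly on one side of $\theta(q)$. So it contains at most half as many integers.

Each of the $n$ intervals starts with at most $B+1$ integers, and the algorithm stops as soon as one becomes empty. There are therefore $O(n\log B)$ rounds. Since $B$ has polynomially many bits, Theorem 1 follows. ∎

## 4 Applying the Dichotomy

We now derive the complexity results. Hardness is under logspace reductions.

**Theorem 2 (Dimension two).** *Reachability in bidirected 2-VASS and the word problem for commutative semigroups with two generators are P-complete.*

**Theorem 3 (Dimension at least four).** *For every fixed $d\ge4$, reachability in bidirected $d$-VASS and the word problem for commutative semigroups with $d$ generators are PSpace-complete.*

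By (R1), it suffices to prove the lower bounds for semigroups. They are direct encodings, given in Appendix B. The upper bound of Theorem 3 is known: the word problem with a fixed number of generators and binary exponents is in PSpace [8, 13], and (R2) transfers this to VASS.

It remains to decide $s\sim t$ in a bidirected 2-VASS in polynomial time. Finite classes are handled by Theorem 1, and two claims deal with infinite ones. For a set $I$ of counters, write $s\sim_I t$ if some path leads from $s$ to $t$ while keeping the counters outside $I$ non-negative.

**Claim 3.** *If $U(s)=U(t)=I$, then $s\sim t$ if and only if $s\sim_I t$.*

*Proof.* Only the "if" direction needs proof. By Lemma 1, $s$ has a pump $e$ and $t$ has a pump $f$, both positive on all counters of $I$. After replacing them by large multiples, the path witnessing $s\sim_I t$ is a run both from $s+e$ and from $s+f$. By monotonicity,
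$$s\sim s+e\sim t+e\sim t+e+f\sim s+e+f\sim s+f\sim t+f\sim t.\qquad∎$$

**Claim 4.** *Given one counter of $U(s)$, one can compute $U(s)$ in polynomial time. For $I=U(s)$ one can then decide $s\sim_I t$ in polynomial time.*

*Proof.* By symmetry assume $x\in U(s)$. Let $G$ be the graph on $Q\times\mathbb N$ obtained by forgetting $x$. It has an edge from $(r,y)$ to $(q,y+b)$ for each transition $(r,(a,b),q)$ with $y+b\ge0$. Let $C$ be the component of the vertex corresponding to $s$.

If $y\in U(s)$, then $C$ is infinite. If $y\notin U(s)$, then $s$ has a pump $(k,0)$ with $k>0$. Every path in $G$ from the vertex of $s$ can then be executed after enough pumping, so $C$ is finite.

If $C$ contains two vertices with the same state, the path from the lower to the higher one can be repeated, so $C$ is infinite. Hence $y\in U(s)$ if and only if $|C|>n$. A graph search stopped after $n+1$ vertices decides this.

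To decide $s\sim_I t$, use the graph of control states if $I=\{x,y\}$, and the graph $C$ if $I=\{x\}$. Label each edge by its effect on the counters in $I$. The graph has at most $n$ vertices, and each edge has an inverse with the opposite label. Fix a spanning tree of the component of $s$, and answer no if the vertex of $t$ is not in this component.

The effects of paths from the vertex of $s$ to that of $t$ form a coset in $\mathbb Z^I$. It consists of the effect of the tree path plus all integer combinations of the effects of the fundamental cycles. Membership in this coset is a system of linear equations over $\mathbb Z$, which is solvable in polynomial time [9]. ∎

*Proof of the upper bound in Theorem 2.* Apply Theorem 1 to both $s$ and $t$. If it returns a ceiling for one of them, say for $s$, then we test whether $t\in[s]_\theta$ by querying the row of $t$.

Otherwise we know a counter in each of $U(s)$ and $U(t)$, and we compute both sets by Claim 4. If they differ, then $s\not\sim t$. If they are equal, Claims 3 and 4 decide $s\sim t$. ∎

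**Corollary 4 (Ideal membership).** *The following problem is P-complete. Given differences of monomials $g_1,\dots,g_m\in\mathbb Q[X,Y]$ and a polynomial $f\in\mathbb Q[X,Y]$, all written as lists of terms with binary exponents, decide whether $f\in(g_1,\dots,g_m)$.*

*Proof.* Read the $g_i$ as relations on exponent vectors. As a vector space, the ideal is spanned by the differences of equivalent monomials. So $f$ belongs to it if and only if the coefficients of $f$ sum to zero on every equivalence class. Theorem 2 partitions the monomials of $f$ into classes in polynomial time. Hardness is the case where $f$ is itself a difference of monomials. ∎

## A Proof of the Strip Lemma

We eliminate the rows from the bottom up, and obtain a shallow forest on which queries are easy. Transmission, truncation and the use of the product of widths to measure progress come from [1]. In place of their merging of periodic pairings we use a narrowing step, so that each pairing remains realised by a single path.

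**Bands.** Number the rows of $S_\theta$ by $0,\dots,N-1$, state after state and in increasing order of $y$. A point of the strip is then a pair $(x,r)\in\mathbb Z\times[0,N)$.

A *band* $\beta$ consists of two non-empty intervals $I,J\subseteq[0,N)$ of the same size, called its *bases*, and a path $\pi_\beta$. We require that $\pi_\beta$ is a $\theta$-walk from every point $c$ whose row $r$ is in $I$, and that it ends in row $r+\min J-\min I$. We write $\beta(c)$ for the end point, and say that $\beta$ *links* $c$ and $\beta(c)$. Thus $\beta$ acts as a translation on the pairs $(x,r)$.

The size of the bases is the *width* of $\beta$. Exchanging the bases and inverting the path does not change the links. So we always orient a band so that its *shift* $\min J-\min I$ is non-negative, and call $I$ its *lower* base. A band with shift $0$ is a *loop*.

Each transition can be used within the strip on an interval of rows, and so defines a band unless this interval is empty. There are $k\le|T|$ such bands. The equivalence generated by their links is reachability by $\theta$-walks.

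**The elimination procedure.** We maintain three lists of bands: *live* bands, *loops* and *folds*. Initially the bands of transitions are live, except for those that are loops. All paths are defined in one shared program. While there is a live band, we perform the following *iteration*.

1. **Choose the carrier.** Let $f$ be the least row in a base of a live band. Among the live bands whose lower base starts at $f$, let $\gamma$ be a widest one. Let $w$ be its width and $\sigma>0$ its shift, and put $I_\gamma=[f,f+w)$.

2. **Narrow.** For every other live band whose lower base starts at $f$, with width $w'$ and shift $\sigma'$, put $m=\min(w'-\sigma,\,w-\sigma')$. If $m\ge w'/2$, delete the first $m$ rows of both its bases.

3. **Transmit.** Whenever a base of another live band is included in $I_\gamma$, translate that base by $\sigma$. Repeat until it is no longer included in $I_\gamma$. Compose the path of that band with the corresponding power of $\pi_\gamma$ or $\pi_\gamma^{-1}$. Afterwards, move bands whose bases coincide to the list of loops.

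4. **Truncate.** Let $f'$ be the least row in a base of a live band other than $\gamma$, or $\infty$ if there is none. Put
$$\delta=\min(\lceil w/2\rceil,\ f'-f),\qquad j=\lceil\delta/\sigma\rceil.$$
Create a fold with lower base $[f,f+\delta)$, shift $j\sigma$ and path $\pi_\gamma^j$. Delete the first $\delta$ rows of both bases of $\gamma$, and discard $\gamma$ if they become empty.

By the choice of $\gamma$, every base starting at $f$ is included in $I_\gamma$. After Step 3, therefore, $f'>f$ and $\delta\ge1$. The fold is a valid band, because $(j-1)\sigma\le\delta-1$ and $2\delta-2<w$.

The upper base of the new fold, and all remaining live bases, start at or above $f+\delta$. Hence the lower bases of the folds are pairwise disjoint, and each fold maps its lower base entirely above itself.

**Claim 5.** *The equivalence generated by the links of all three lists never changes.*

*Proof.* *Narrowing.* Let $\beta$ be narrowed, and let $c$ lie in a row $r\in[f,f+m)$. The rows $r$ and $r+\sigma'$ are in $I_\gamma$, and $r+\sigma$ is in the lower base of $\beta$. Translations commute, so $\beta(\gamma(c))=\gamma(\beta(c))$. The link between $c$ and $\beta(c)$ thus follows from two links of $\gamma$ and a link of $\beta$ at the higher row $r+\sigma$. By downward induction on $r$, all deleted links follow from those that remain.

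*Transmission.* Each translation of a base composes the links of its band with links of $\gamma$. In the presence of $\gamma$, the old and new links follow from each other.

*Truncation.* The links of the fold follow from the old links of $\gamma$. Conversely, let $c$ lie in a row of $[f,f+\delta)$. The fold links $c$ with $\gamma^j(c)$, so it suffices to connect $\gamma(c)$ with $\gamma^j(c)$.

If the row of $\gamma(c)$ is at least $f+\delta$, the remaining links of $\gamma$ do this. Otherwise the fold links $\gamma(c)$ with $\gamma^{j+1}(c)$. The link between $\gamma^j(c)$ and $\gamma^{j+1}(c)$ is an old link of $\gamma$ at a row at least $f+\delta$, and so it remains. ∎

**Claim 6.** *There are $O(k^2(1+\log N))$ iterations.*

*Proof.* Let
$$\Phi=\sum_{\beta\text{ live}}\bigl(1+\ln\operatorname{width}(\beta)\bigr).$$
Initially $\Phi\le k(1+\ln N)$, and $\Phi$ never increases. We show that any $4k+3$ consecutive iterations decrease it by at least $1/5$.

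An iteration decreases $\Phi$ by at least $\ln2$ if it narrows a band, if some band ceases to be live, or if $\delta=\lceil w/2\rceil$. So assume that none of this happens in the iterations $1,\dots,4k+3$ under consideration. Write $\gamma_i,f_i,w_i,\sigma_i,\delta_i$ for the values in iteration $i$. Then $\delta_i<w_i/2$ and $f_{i+1}=f_i+\delta_i$.

After iteration $i$, some live band other than $\gamma_i$ has a base starting at $f_{i+1}$. By Step 3 this base is not included in $[f_i,f_i+w_i)$. So its band is wider than the truncated $\gamma_i$. Therefore
$$\gamma_{i+1}\ne\gamma_i\qquad\text{and}\qquad f_{i+1}+w_{i+1}>f_i+w_i. \tag{1}$$

In iteration $i+1$, the lower base of $\gamma_i$ starts at $f_{i+1}$ and has size $w'=w_i-\delta_i<w_{i+1}$, so it is transmitted. Say that $\gamma_i$ is *ejected* if this base then starts at or above $f_{i+1}+w_{i+1}/4$. Call iteration $i$ *periodic* if $\sigma_i<w_i/4$. We show:

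> (∗) If $\gamma_i$ is not ejected, then iteration $i+1$ is periodic and iteration $i$ is not.

The transmitted base moves by at least $\sigma_{i+1}$, and it ends up not included in $[f_{i+1},f_{i+1}+w_{i+1})$. If $\gamma_i$ is not ejected, this forces $\sigma_{i+1}<w_{i+1}/4$ and $w'>3w_{i+1}/4$. In particular, iteration $i+1$ is periodic. If iteration $i$ were periodic too, we would have $\sigma_i<w_i/4<w'/2<w_{i+1}/2$, and hence
$$\min(w'-\sigma_{i+1},\ w_{i+1}-\sigma_i)>w_{i+1}/2>w'/2 .$$
Then $\gamma_i$ would have been narrowed in iteration $i+1$, contrary to our assumption. This proves (∗).

By (∗), one of any two consecutive carriers is ejected. Hence at least $2k+1$ of $\gamma_1,\dots,\gamma_{4k+2}$ are ejected. The live bands have at most $2k$ bases, each of which we follow through its translations and deletions. So two ejections concern the same base, say as the lower base of $\gamma_i$ and of $\gamma_h$, where $i<h$. By (1), $h\ge i+2$.

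The least row of a base never decreases, and widths never increase. Consequently
$$\Delta:=f_h-f_{i+1}\ \ge\ w_{i+1}/4\ \ge\ w_h/4 .$$
For $i+1\le l<h$, inequality (1) gives $w_l\le f_h+w_h-f_l\le5\Delta$. The truncation in iteration $l$ decreases $\Phi$ by
$$\ln\frac{w_l}{w_l-\delta_l}\ \ge\ \frac{\delta_l}{w_l}\ \ge\ \frac{\delta_l}{5\Delta}.$$
The numbers $\delta_l$ for $i+1\le l<h$ sum to $\Delta$. The total decrease is thus at least $1/5$. ∎

The number of translations of a base in Step 3 is computed by one division. Each iteration adds $O(k(1+\log N))$ definitions to the program. So the whole procedure runs in polynomial time. It ends with no live bands, at most $k$ loops, and polynomially many folds, say $\ell$.

**The forest.** If the row of a point is in the lower base of a fold, call its image under that fold its *parent*. All other points are *roots*. The way from a point to its root uses each fold at most once, and depends only on the row of the point.

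Let $F$ be the set of points with the same root as $s$. Then $F\subseteq[s]_\theta$. Two points of one row use the same folds, so different points of one row have different roots. Thus $F$ has at most one point in each row. A program for a $\theta$-walk from $s$ to a given point of $F$ is obtained by concatenating at most $2\ell$ paths of folds and their inverses.

**Claim 7.** *For an interval $R$ of rows, one can decide in polynomial time whether $F$ has a point in $R$, and if so find such points with the least and the greatest $x$.*

*Proof.* Let $r_0$ be the row of the root of $s$, and write all intervals in the form $[a,b)$. Start with the set consisting of $0$, $N$, $r_0$, $r_0+1$, the endpoints of $R$, and the endpoints of both bases of every fold. Close it under the following rule. If a fold has lower base $[a,b)$ and shift $\sigma$, and $a<z<b$ is in the set, add $z+\sigma$.

Each initial element generates a chain of at most $\ell$ further elements. So the resulting set has size $O((\ell+1)^2)$. Its elements cut $[0,N)$ into intervals, which we call *cells*.

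We solve the problem for all cells, from the top down. A cell disjoint from the lower bases of all folds consists of roots. It contains a point of $F$ only if it is $\{r_0\}$, and that point is the root of $s$.

Any other cell is included in the lower base of one fold, and its image is a union of higher cells. The points of $F$ in the cell are exactly the preimages of the points of $F$ in that union. Their $x$-coordinates differ from those of their images by a constant. So the extreme points are obtained from those already computed. Finally, $R$ is a union of cells. ∎

*Proof of Lemma 3.* Run the elimination procedure. For each loop whose path has non-zero $x$-effect, use Claim 7 to test whether $F$ has a point in its base. If it does, the walk from $s$ to that point, followed by the path of the loop, gives outcome (a).

Otherwise $F$ is closed under all links of loops, and by definition it is closed under all links of folds. By Claim 5, $F=[s]_\theta$. This gives outcome (b), with queries answered by Claim 7. ∎

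## B The Lower Bounds

Both reductions represent a number $z\in[0,N]$ by the vector $(z,N-z)$. Let $[a,b]$ and $[a',b']$ be subintervals of $[0,N]$ of equal size. The relation
$$(a,N-b)=(a',N-b') \tag{2}$$
preserves the sum of the coordinates. On vectors with sum $N$, it identifies $z$ with $z+a'-a$ exactly for $z\in[a,b]$. So two generators can express any pairing of intervals by a translation. Using (2) on two disjoint pairs of coordinates, four generators can express any pairing of rectangles in $[0,N]^2$ by a translation.

**Proof of the lower bound in Theorem 2.** We reduce from the monotone circuit value problem [7], by unfolding the circuit into a series-parallel network.

Let the gates be $1,\dots,m$, with output gate $m$. Each gate is a constant, or the conjunction or disjunction of two gates with smaller numbers. Let $K\ge2m$ be the least such power of two, and give the wires distinct numbers in $[0,K)$.

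Put $W_g=K^{m-g}$. Gate $g$ has *copies* $(g,i)$ for $0\le i<W_g$. If wire $e$ supplies gate $g$ with the value of gate $g'$, then $(g,i)$ has the *child* $(g',\,eW_{g'}/K+i)$. Since $W_g\le W_{g'}/K$, each copy is a child of at most one copy, and through at most one wire. So the copies form a forest in which $(m,0)$ is a root.

Every copy $c=(g,i)$ has two vertices,
$$\mathit{in}(c)=2gK^m+i,\qquad \mathit{out}(c)=(2g+1)K^m+i .$$
It contributes the following undirected edges, where $c_1,c_2$ denote its children.

- The constant *true* joins $\mathit{in}(c)$ to $\mathit{out}(c)$. The constant *false* contributes no edge.
- A disjunction joins $\mathit{in}(c)$ to $\mathit{in}(c_j)$ and $\mathit{out}(c_j)$ to $\mathit{out}(c)$, for $j=1,2$.
- A conjunction joins $\mathit{in}(c)$ to $\mathit{in}(c_1)$, $\mathit{out}(c_1)$ to $\mathit{in}(c_2)$, and $\mathit{out}(c_2)$ to $\mathit{out}(c)$.

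The subgraph contributed by a copy $c$ and its descendants meets the other edges only in $\mathit{in}(c)$ and $\mathit{out}(c)$. By induction, it connects these two vertices if and only if the gate of $c$ evaluates to true. Hence the circuit evaluates to true if and only if $\mathit{in}(m,0)$ and $\mathit{out}(m,0)$ are connected.

For a fixed gate, as $i$ varies, each edge in the list above describes a pairing of two intervals by a translation. So the graph is given by $O(m)$ relations of the form (2), with $N=(2m+2)K^m$. They are computable in logarithmic space. ∎

**Proof of the lower bound in Theorem 3.** It suffices to treat $d=4$, as further generators can be left unused. We reduce from acceptance by a deterministic Turing machine with $n$ binary tape cells, a given initial tape, and a unique accepting configuration, which has no successor. This problem is PSpace-complete.

Number the pairs consisting of a machine state and a head position by $0,\dots,J-1$, and put $N=J2^n$. Consider a machine configuration with pair number $j$, head position $i$ and tape $a_1\cdots a_n$. Encode it by the point $(u,v)\in[0,N]^2$ with
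$$u=j2^n+\sum_{l\le i}a_l2^{l-1},\qquad v=\sum_{l>i}a_l2^{n-l}.$$

Fix $j$, the scanned bit $a_i$ and, if $i<n$, the bit $a_{i+1}$. The codes with these values form a rectangle, because the fixed bits are the leading bits of the two sums. Suppose the machine writes $a'$ and passes to pair number $j'$. Its step translates this rectangle by
$$\bigl((j'-j)2^n+(a'-a_i)2^{i-1}+a_{i+1}2^i,\ \ -a_{i+1}2^{n-i-1}\bigr)$$
if the head moves right, and by
$$\bigl((j'-j)2^n-a_i2^{i-1},\ \ a'2^{n-i}\bigr)$$
if the head moves left.

We take one relation on four generators for each rectangle on which the machine has a step. There are polynomially many, and they are computable in logarithmic space. The equivalence they induce on codes is connectivity in the undirected version of the machine's configuration graph.

As observed in [11], determinism makes this sufficient. If $c$ steps to $c'$, then $c$ reaches the accepting configuration if and only if $c'$ does, since $c'$ is the only successor of $c$ and $c$ is not accepting. This property is therefore constant on connected components. So the machine accepts if and only if the codes of its initial and accepting configurations are equivalent. ∎
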